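# An amplitude-independent limit on glitch-induced uncertainty in inference of extreme mass ratio inspirals

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work determines how much information a Poisson stream of glitches can remove from a LISA observation of an extreme mass ratio inspiral (EMRI). Earlier simulations with the Whittle likelihood found parameter uncertainties inflated by factors of 3.6 to 73 unless loud glitches were removed exactly. We prove bounds that hold for every waveform model and need no such removal. At one glitch per day, each lasting at most 1000 s after whitening, the attainable uncertainty of every parameter grows by less than 15%, whatever the glitch shapes and amplitudes. The bound also covers decaying tails, and a companion result holds beyond the Fisher approximation. For a small glitch duty cycle $\epsilon$, the worst-case variance inflation is $1+(2+o(1))\,\epsilon\ln(1/\epsilon)$, and the constant 2 is sharp. For glitches of bounded duration, the best possible analysis performs to leading order like exact removal of all glitches above the signal-to-noise ratio $\sqrt{2\ln(1/\epsilon)}$. A simple veto attains this performance.

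## I. Introduction

The Laser Interferometer Space Antenna (LISA) will follow EMRIs for months to years [1]. Forecasts of the resulting precision usually assume stationary Gaussian noise. LISA Pathfinder (LPF), however, recorded about one test-mass glitch per day, with Poisson arrival times and amplitudes spanning many decades [2,3]. A typical EMRI will overlap hundreds of glitches.

Several mitigation strategies are available. Glitches can be masked [4], fitted jointly with the signal [5], or down-weighted by a heavy-tailed likelihood [6,7], as recently proposed for EMRIs [8]. These methods have been assessed mainly through examples.

Boumerdassi, Edwards, Vajpeyi and Burke [9] made the first study of glitch streams in EMRI parameter estimation. They simulated three sources in the Fisher approximation, and modeled mitigation as exact removal of all glitches above a signal-to-noise ratio (SNR) threshold. Without removal, standard deviations grew by factors of 3.6 to 73. They recommended thresholds between 8 and 90, and left open the effects of mitigation residuals, other glitch shapes and quiet EMRIs. Their figures describe one estimator, so they do not show how much information is actually lost.

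In this work we bound that loss from both sides.

1. Theorem 1 gives an explicit bound at finite glitch rate, for any amplitudes and shapes. It includes an error bound for nonlinear template families at any SNR.
2. Theorem 2(a) gives the exact worst case for dilute backgrounds.
3. Theorem 2(b) identifies the removal threshold that a real algorithm can emulate, with all residuals included.

Several ingredients are classical. Clipping is due to Huber [10], and was developed for gravitational waves by Allen et al. [11]. Creighton [12] found a cutoff of order $\sqrt{2\ln(1/\epsilon)}$ in the locally optimal statistic for a two-component Gaussian mixture. Checking parts of a matched filter is the idea behind the $\chi^2$ veto [13], and estimation by pairwise tests follows Birgé [14]. Basu [15] recently used Fisher information to limit the gain over matched filtering in millimeter survey data with artifacts.

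The closest mathematical result is the $2\epsilon\ln(1/\epsilon)$ law for independent scalar observations with sparse additive contamination [16–18]. That law does not cover glitches, which have unknown onsets and durations, occupy many samples, and overlap. To our knowledge its extension to this setting is new, as are the finite-rate bounds.

Section II defines the error measures, Section III introduces the filters, Section IV states the results, and Section V discusses them. The proofs are in the appendices. No simulations are used.

### A. Conventions

We use $N$ samples of $n_c$ channels, causally whitened with the Gaussian noise spectrum. The noise-weighted inner product $(a|b)$ is then Euclidean, and $\|a\|$ is the SNR. We write $a_I$ for the restriction of $a$ to a time interval $I$, and extend all vectors by zero outside the observation. The variable $Z$ is standard normal, with distribution function $\Phi$ and tail $Q=1-\Phi$.

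## II. Parameter Errors in a Glitch Background

### A. Data stream

The data are

$$d=h(\boldsymbol\theta)+w,\qquad w=n+g,\qquad g=\sum G. \tag{1}$$

The noise $n$ has independent standard normal entries. The glitches $G$ are the points of an independent Poisson process with intensity $\mu$, and we assume that their sum converges absolutely almost surely. The background is *homogeneous* if onsets have constant rate $\lambda$ and the waveforms, measured from their onsets, are identically distributed. This is the model of Ref. [9].

### B. The Whittle analysis

Let $\Gamma_{ij}=(\partial_ih|\partial_jh)$ be nonsingular and put $u^i=(\Gamma^{-1})^{ij}\partial_jh$. The linearized Whittle error is $(u^i|w)$, and its glitch-free variance is $\|u^i\|^2$. Define

$$\mathcal C(u;\rho)=\int (u|G)^2\,\mathbf 1\{\|G\|\le\rho\}\,d\mu .$$

Suppose that all glitches above SNR $\rho$ are removed exactly. By Campbell's theorem [19], the variance inflation studied in Ref. [9] is

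$$\Upsilon^{ii}_{\rm W}(\rho)=1+\mathcal C(u^i;\rho)/\|u^i\|^2 . \tag{2}$$

The mean of a homogeneous background is constant in time. Templates have no zero-frequency component, so the ensemble bias vanishes at every threshold.

This agrees with Table II of Ref. [9], which averages 128 realizations. Its largest unmitigated inflations imply Monte Carlo standard errors of about $0.75$, $6.5$ and $1.1$ for the three sources. The reported maximal biases are $1$, $5$ and $3$. The quantity to control is therefore the variance.

### C. The glitch-marginalized Fisher matrix

The density of $w$ is a Gaussian mixture, and its score for a shift $u$ is $\mathbb E[(u|n)\mid w]$. Let $J(u)$ be the variance of this score. The lost information is

$$L(u)=\|u\|^2-J(u)=\mathbb E\,\mathrm{Var}[(u|g)\mid w]=\min_F\mathrm{Var}[(u|n)-F(w)]. \tag{3}$$

For a bounded statistic $F$, the mean response to the shift is $\mathrm{Cov}[F,(u|n)]$. Cauchy–Schwarz and linear regression give

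$$J(u)\ \ge\ \frac{\mathrm{Cov}[F,(u|n)]^2}{\mathrm{Var}\,F}\ \ge\ \|u\|^2-\mathrm{Var}[(u|n)-F]. \tag{4}$$

The middle term is the information that $F$ retains.

Evaluating the quadratic form $J$ on the vectors $\partial_ih$ gives the exact Fisher matrix $\Gamma_g$. We define

$$\Upsilon^{ii}_{\rm opt}=(\sigma^i_{\rm opt})^2=(\Gamma_g^{-1})^{ii}/(\Gamma^{-1})^{ii}.$$

No locally unbiased estimator has a smaller inflation. The linearized maximum of the glitch-marginalized likelihood attains it with zero bias. That likelihood uses the population $\mu$, but no knowledge of any individual glitch.

Suppose $L(u)\le\ell\|u\|^2$ for all $u$, with $\ell<1$. In an orthonormal basis of the tangent space, $\Gamma_g=1-L$ and $1+L\preceq(1-L)^{-1}\preceq1+L/(1-\ell)$. Hence

$$1+\frac{L(u^i)}{\|u^i\|^2}\ \le\ \Upsilon^{ii}_{\rm opt}\ \le\ 1+\frac{L(u^i)}{(1-\ell)\|u^i\|^2}\ \le\ \frac1{1-\ell}. \tag{5}$$

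## III. Modeling Transient Noise and Its Mitigation

### A. Glitch footprints

Divide time into consecutive blocks $b$ of $B$ samples, and fix a level $k>0$. The *footprint* $\nu$ of a glitch counts the blocks it spoils, with fractional weight for quiet blocks:

$$q_b(G)=\min(1,\|G_b\|/k),\qquad \nu(G)=\sum_bq_b(G).$$

The background enters our first bound through two numbers,

$$\epsilon_1=\max_b\int q_b\,d\mu,\qquad \epsilon_2=\max_b\int\nu\,q_b\,d\mu .$$

For a glitch that starts at time $\tau$, define the effective duration

$$D_{\rm eff}=\sum_{t\ge1}\min\big(1,\|G_{[\tau+t,\infty)}\|/k\big).$$

This never exceeds the length of the glitch, whatever its amplitude. For an exponential tail it grows only logarithmically with SNR. Appendix B shows that a homogeneous background satisfies

$$\epsilon_1\le2\lambda B,\qquad\epsilon_2\le\tfrac{17}4\lambda B\qquad\text{whenever }B^2\ge\mathbb E D_{\rm eff}^2. \tag{6}$$

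### B. Clipped and vetoed filters

For a direction $u$, put $a_b=\|u_b\|$ and $e_b=u_b/a_b$, omitting blocks with $a_b=0$. Let $\chi$ clip a real number to $[-k,k]$. The *clipped filter* is

$$F_u(y)=\sum_ba_b\,\chi\big((e_b|y)\big).$$

It clips one projection per block, so its performance does not depend on the number of samples or channels in a block. The only population input it needs is the mean $\mathbb EF_u(w)$. This is zero if the two glitch signs are equally likely, and must otherwise be calibrated.

A *vetoed filter* is $\sum_b(u_b|y)\,\mathbf 1\{y_b\in A_b\}$. We use two acceptance regions $A_b$.

- The *scan veto* requires $|(u_I|y)|\le k\sqrt{\|u_I\|^2+a_b^2/k^2}$ for every interval $I\subset b$.
- The *energy veto* requires $\|y_I\|\le k$ for every interval $I\subset b$ of at most $D_0$ samples. It does not depend on the template.

## IV. Results

### A. A bound at finite glitch rate

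Let $p_k=1-2Q(k)$, $V_k=\mathrm{Var}\,\chi(Z)$ and $c_k=\max(1,k^2/2)$. Define

$$P=p_k(1-c_k\epsilon_1),\qquad v=V_k+k^2\epsilon_2(1+\sqrt{\epsilon_1})^2,\qquad \Lambda=v/P^2 .$$

**Theorem 1.** *Suppose $P>0$ and $\epsilon_2<\infty$.*

*(a) For every $u$, $J(u)\ge\|u\|^2/\Lambda$. Hence $\Upsilon^{ii}_{\rm opt}\le\Lambda$ for every waveform model and every parameter.*

*(b) Let $u_1\propto u^i,u_2,\dots,u_{n_p}$ be an orthonormal basis of the tangent space. Consider the equations $F_{u_j}(d-h(\boldsymbol\theta))=\mathbb EF_{u_j}(w)$, linearized with their mean derivative. Their solution is unbiased. Its standard deviation for $\theta^i$, relative to the glitch-free value, satisfies*

$$\sigma^i_{\rm clip}\le\frac{\sqrt v}{p_k\,[1-c_k\epsilon_1(1+\sqrt{n_p})/2]},$$

*provided the denominator is positive.*

*(c) Suppose also that $\nu\le\nu_{\max}$, with $\nu_{\max}\ge1$. Say that $h'$ defeats $h$ if*

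$$T(h,h')=F_{h'-h}\big(d-\tfrac12(h+h')\big)-\mathbb EF_{h'-h}(w)\ge0 .$$

*Let $h$ be the true signal, $u=h'-h$ and $\eta=\max_b\|u_b\|$. For any $s>0$, with $\vartheta=2sk\eta\nu_{\max}$,*

$$\Pr(h'\text{ defeats }h)\le\exp\Big\{-\tfrac12\|u\|^2\big[s(P-\eta/10)-s^2v_s\big]\Big\}, \tag{7}$$

$$v_s=e^{\vartheta}\Big[V_k+k^2\epsilon_2\big(1+\eta/(2k)+\sqrt{e^\vartheta\epsilon_1}\big)^2\Big].$$

*In any finite bank containing $h$, let $\hat h$ be the template whose most distant defeater is nearest. Then $\Pr(\|\hat h-h\|\ge r)$ is at most the sum of (7) over templates with $\|h'-h\|\ge r$.*

Taking $s=P/(2v)$ makes the exponent in (7) equal to $-\|u\|^2(1-O(\eta))/(8\Lambda)$. In glitch-free noise, the corresponding Chernoff exponent is $-\|u\|^2/8$.

Thus, when the SNR per block is small, the usual union bound over a bank survives with squared SNRs divided by $\Lambda$. Part (c) uses no linearization, so it covers quiet EMRIs and distant secondary maxima.

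Table I evaluates parts (a) and (b) using Eq. (6). We take $k=1$, for which $p_1=0.68269$ and $V_1=0.51606$.

**Table I.** Upper bounds on the inflation of any parameter's standard deviation, for one glitch per day and twelve parameters. Entries are rounded up.

| rms of $D_{\rm eff}$ at most | $\sigma_{\rm opt}$ | $\sigma_{\rm clip}$ |
|---|---|---|
| 300 s | 1.08 | 1.09 |
| 1000 s | 1.15 | 1.18 |
| 2600 s | 1.32 | 1.44 |
| 6500 s | 1.84 | 2.35 |

For comparison with Ref. [9], suppose a whitened glitch of SNR $\rho$ obeys $\|G_{[\tau+t,\infty)}\|\le\rho\,e^{1-t/t_d}$. Then $D_{\rm eff}\le t_d\,[2+\max(0,\ln\rho)]$.

In that study the 50th, 75th and 90th SNR percentiles are about 8, 90 and 400, and the maximum is $10^4$. Moving each glitch to the top of its percentile bin gives an rms $D_{\rm eff}$ below $6.5\,t_d$.

The last two rows therefore apply to the unmitigated SNR distribution with $t_d=400$ s and $1000$ s. They should be compared with the Whittle range of 3.6 to 73. The envelope is an assumption, and we have not checked it against the LPF catalog, which includes some hours-long events. Theorem 1 itself accepts any mixture of decay times with $P>0$ and $\epsilon_2<\infty$.

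### B. The sharp law for dilute backgrounds

Now let each glitch vanish outside an interval $I=[\tau,\tau+D)$. Onsets have rate $\lambda$, and the durations are independent of the onsets. The waveform inside $I$ is arbitrary and may depend on $\tau$ and $D$. Define

$$\epsilon=\lambda\,\mathbb ED,\qquad\rho_*=\sqrt{2\ln(1/\epsilon)},\qquad\omega=2\sqrt{\rho_*}.$$

**Theorem 2.** *Let $\epsilon\to0$.*

*(a) Suppose $\mathbb ED^2\le K(\mathbb ED)^2$. For every waveform model and every parameter,*

$$\sup\Upsilon^{ii}_{\rm opt}=1+2\epsilon\ln(1/\epsilon)\,\big[1+O(\rho_*^{-1/2})\big], \tag{8}$$

*where the supremum is over all distributions of glitch waveforms. The implied constant depends only on $K$.*

*(b) Suppose $D=D_0$, which allows any glitch of at most $D_0$ samples. For every distribution of glitch waveforms,*

$$\Upsilon^{ii}_{\rm W}(\rho_*-\omega)-O(\rho_*\epsilon)\ \le\ \Upsilon^{ii}_{\rm opt}\ \le\ \Upsilon^{ii}_{\rm W}(\rho_*+\omega)+O(\rho_*\epsilon). \tag{9}$$

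*The implied constants depend only on $D_0$ and $n_c$.*

*In each direction $u$, the information bounds behind the two upper estimates are achieved by the scan veto in (a) and the energy veto in (b). Both use $k=\rho_*+1$ and $B=\lceil k\,\mathbb ED\rceil$, with a uniformly random offset of the block grid.*

The remainders in Eq. (9) are smaller than the scale $\rho_*^2\epsilon$ of Eq. (8) by a factor of $\rho_*$. To this accuracy, the exact-removal model of Ref. [9] describes the optimal analysis, at a threshold fixed by the duty cycle. Louder glitches cost nothing at leading order, including their residuals. Quieter ones cost their full Campbell variance, and no algorithm avoids that cost.

The most damaging glitches lie just below $\rho_*$. For one 1000 s glitch per day, $\rho_*\simeq3$.

The extremal waveform in (a) follows the local phase of the EMRI. A homogeneous population cannot in general do this and may cost less. Part (b) then gives its cost.

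## V. Discussion and Conclusions

The large inflations found with the Whittle likelihood need not reflect lost information. Equation (2) grows with the square of the glitch amplitudes, whereas the true loss is bounded by how often glitches occur and how long they last. This suggests stating glitch requirements for EMRI science in terms of rate and effective duration.

The results hold for any glitch shape and any set of time-delay interferometry channels. Including the $T$ channel cannot reduce $J$, and it leaves the ensemble bias of a homogeneous background at zero.

There are several limitations.

- We assume Poisson arrivals and a known Gaussian spectrum.
- Theorem 2 requires finite durations, and its remainders are not small at the LPF rate. Theorem 1 should be used for numerical guarantees and for decaying tails.
- Table I is conservative, because it treats each glitch as aligned with the signal. The proof allows $\|G_b\|$ in $q_b$ to be replaced by the norm of its projection onto the local span of the templates. This should help for long, low-frequency glitches.
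- The estimator in Theorem 1(c) compares all pairs of templates. It is a statistical guarantee and not a practical search.

The natural next step is to evaluate $\epsilon_1$ and $\epsilon_2$ on the whitened LPF catalog.

## Appendix A: Proof of Theorem 1

We use three standard facts. Let $Y$ be a bounded function of the Poisson process, and let $\Delta_GY$ be its change when $G$ is added.

- **Poincaré inequality** [19]: $\mathrm{Var}\,Y\le\int\mathbb E(\Delta_GY)^2\,d\mu$.
- **Mecke equation** [19]: for $f\ge0$, $\mathbb E[Y\sum_Gf(G)]=\int f(G)\,\mathbb E[Y+\Delta_GY]\,d\mu$.
- **Wu's inequality** [20]: $\mathrm{Ent}(e^Y)\le\mathbb E[e^Y\int\psi(\Delta_GY)\,d\mu]$. Here $\mathrm{Ent}(X)=\mathbb EX\ln X-\mathbb EX\ln\mathbb EX$ and $\psi(y)=ye^y-e^y+1\le y^2e^{|y|}/2$.

**Scalar estimates.** Let $M(\gamma)=\mathbb E\chi(Z+\gamma)$ and $p(\gamma)=M'(\gamma)=\Pr(|Z+\gamma|<k)$. Then $M$ is 1-Lipschitz, $|M(\gamma)|\le\min(|\gamma|,k)$, and $|p'|\le0.4$. Therefore

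$$|M(\gamma+\delta)-M(\gamma)|\le\min(|\delta|,k)\,\big(1+|M(\gamma)|/k\big). \tag{A1}$$

Also $p(\gamma)=e^{-\gamma^2/2}\,\mathbb E[\cosh(\gamma Z);|Z|<k]\ge p_k(1-\gamma^2/2)$. Treating $|\gamma|\le k$ and $|\gamma|>k$ separately gives

$$p_k\big[1-c_k\min(1,|\gamma|/k)\big]\le p(\gamma)\le p_k. \tag{A2}$$

Writing $\chi(y)+k=\int_{-k}^k\mathbf 1\{y>a\}\,da$ gives

$$\mathrm{Var}\,\chi(Z+\gamma)=\iint_{[-k,k]^2}\Phi\big(\min(a,a')-\gamma\big)\,\Phi\big(\gamma-\max(a,a')\big)\,da\,da'.$$

The integrand is jointly log-concave in $(a,a',\gamma)$. By Prékopa's theorem that marginals preserve log-concavity [21], the integral is log-concave in $\gamma$. It is also even, so

$$\mathrm{Var}\,\chi(Z+\gamma)\le V_k. \tag{A3}$$

**Part (a).** Put $\gamma_b=(e_b|g)$ and $x_b=\min(1,|\gamma_b|/k)$. Since $x_b\le\sum_Gq_b(G)$, we have $\mathbb Ex_b^2\le\mathbb Ex_b\le\epsilon_1$. By (A2), $P\le\mathbb Ep(\gamma_b)\le p_k$. Gaussian integration by parts then gives

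$$\mathrm{Cov}[F_u,(u|n)]=\sum_ba_b^2\,\mathbb Ep(\gamma_b)\ge P\|u\|^2 .$$

Given $g$, the blocks are independent, so (A3) gives $\mathrm{Var}(F_u\mid g)\le V_k\|u\|^2$. The conditional mean is $Y=\sum_ba_bM(\gamma_b)$. By (A1) and Minkowski's inequality,

$$\mathbb E(\Delta_GY)^2\le k^2(1+\sqrt{\epsilon_1})^2\Big(\sum_ba_bq_b\Big)^2 .$$

By Cauchy–Schwarz,

$$\int\Big(\sum_ba_bq_b\Big)^2d\mu\le\sum_ba_b^2\int\nu q_b\,d\mu\le\epsilon_2\|u\|^2. \tag{A4}$$

The Poincaré inequality now yields $\mathrm{Var}\,F_u\le v\|u\|^2$. Equations (4) and (5) prove (a).

**Part (b).** In the basis $u_j$, the error vector $\boldsymbol\xi$ solves $S\boldsymbol\xi=\boldsymbol F-\mathbb E\boldsymbol F$, where

$$S_{jl}=\sum_b\pi_{jb}\,\big((u_j)_b\,\big|\,u_l\big),\qquad \pi_{jb}\in[P,p_k].$$

Let $\bar p=(p_k+P)/2$ and $\delta=(p_k-P)/2$. By Bessel's inequality, each row of $S-\bar p\,1$ has norm at most $\delta$. The hypothesis says $\bar p>\delta\sqrt{n_p}$, so $S$ is invertible and $\mathbb E\boldsymbol\xi=0$.

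If $R$ is the largest rms of a component of $\boldsymbol\xi$, then $\bar pR\le\sqrt v+\delta\sqrt{n_p}\,R$. The first component is the normalized error in $\theta^i$, which proves (b).

**Part (c).** The argument of $F_u$ is $w-u/2$. Using $|p'|\le0.4$,

$$\mathbb ET=-\sum_ba_b\int_0^{a_b/2}\mathbb Ep(\gamma_b-y)\,dy\le-\tfrac12\|u\|^2(P-\eta/10). \tag{A5}$$

First condition on $g$. Each summand of $T$ has range at most $2k\eta$. An exponential tilt with parameter at most $s$ therefore multiplies its variance by at most $e^\vartheta$. By (A3), the centered conditional log moment generating function is at most $s^2e^\vartheta V_k\|u\|^2/2$.

It remains to control $Y=\sum_ba_bM(\gamma_b-a_b/2)$. By (A1),

$$|\Delta_GY|\le k\sum_ba_bq_b\big(1+x_b+\eta/(2k)\big).$$

Since $|M|\le k$, we also have $|\Delta_GY|\le2k\eta\nu_{\max}$.

For $0<s'\le s$, let $\mathbb E'$ denote expectation under the tilt $e^{s'Y}$. The Mecke equation gives

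$$\mathbb E'x_b^2\le\int q_b\,\mathbb E'e^{s'\Delta_GY}\,d\mu\le e^\vartheta\epsilon_1 .$$

Wu's inequality, Minkowski's inequality and (A4) then give

$$\frac{d}{ds'}\frac{\ln\mathbb Ee^{s'Y}}{s'}=\frac{\mathrm{Ent}(e^{s'Y})}{s'^2\,\mathbb Ee^{s'Y}}\le\tfrac12e^\vartheta k^2\epsilon_2\Big(1+\frac\eta{2k}+\sqrt{e^\vartheta\epsilon_1}\Big)^2\|u\|^2 .$$

Integrating from $0$ to $s$ and adding the conditional bound gives $\ln\mathbb Ee^{s(T-\mathbb ET)}\le s^2v_s\|u\|^2/2$. Markov's inequality and (A5) prove (7).

Finally, $T$ is antisymmetric, so in every pair of distinct templates one defeats the other. Suppose no template at distance $r$ or more defeats $h$. By the choice of $\hat h$, none at distance $r$ or more from $\hat h$ defeats $\hat h$. Hence $\|\hat h-h\|<r$, and a union bound completes the proof. ∎

## Appendix B: Footprints of a homogeneous background

Restricting to the observation can only reduce $q_b$, so we work on the whole time axis. Translation invariance gives $\epsilon_j=\lambda B\,\mathbb E\nu^j$ for $j=1,2$, with the onset uniform within a block.

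Let $f(t)=\min(1,\|G_{[\tau+t,\infty)}\|/k)$, which is nonincreasing. The next block starts at a lag $y$ that is uniform on $\{1,\dots,B\}$. Therefore

$$\nu\le1+\sum_{j\ge0}f(y+jB).$$

For a fixed waveform, the right side has mean $1+D_{\rm eff}/B$. Its range over $y$ is at most $f(1)\le1$, so its variance is at most $1/4$. If $B^2\ge\mathbb ED_{\rm eff}^2$, then $\mathbb E\nu\le2$ and $\mathbb E\nu^2\le4+\tfrac14$. This is Eq. (6). ∎

## Appendix C: Proof of Theorem 2

Take $k=\rho_*+1$ and $B=\lceil k\,\mathbb ED\rceil$. In this appendix, $\nu$ denotes the number of blocks that meet a glitch's interval $I$.

We have $\nu\le2+D/B$. Averaged over the grid offset, $\nu$ is at most $1+D/B$, and $I$ crosses a block boundary for at most a fraction $D/B$ of offsets. Counting onsets gives

$$\int D^j\|u_I\|^2d\mu=\lambda\,\mathbb E[D^{j+1}]\,\|u\|^2, \tag{C1}$$

$$\int\nu\,\mathbf 1\{I\text{ meets }b\}\,d\mu\le\bar\epsilon:=\lambda\,\mathbb E\big[(B+D)(2+D/B)\big]=O(k\epsilon). \tag{C2}$$

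### 1. Lower bound for every population

Reveal to the analyst all glitches that cross a block boundary. Also reveal all interior glitches of each block that contains two or more. This can only reduce the expected posterior variance in Eq. (3). The blocks are now conditionally independent, so their variances add.

In an unrevealed block, subtracting the known glitches leaves $y=n$ or $y=n+G$. The posterior odds for a glitch are

$$R(y)=\int_{I'\subset b}e^{(G'|y)-\|G'\|^2/2}\,d\mu(G').$$

Let $c=(u|G)$ if a glitch is present, and $c=0$ otherwise. Cauchy–Schwarz gives $\mathrm{Var}(c\mid y)\ge\mathbb E[c^2\mid y]/(1+R)$. The interior glitches have total intensity at most $\lambda B$, so the block contributes at least

$$e^{-\lambda B}\int_{I\subset b}(u|G)^2\,\mathbb E\big[(1+R(n+G))^{-1}\big]\,d\mu .$$

Write $\rho=\|G\|$ and condition on $Z=(G|n)/\rho$. With $a=(G'|G)/\rho$, the integrand of $R(n+G)$ has conditional mean

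$$e^{a(\rho+Z)-a^2/2}\le e^{(\rho+Z)^2/2}.$$

Jensen's inequality, followed by an average over offsets, gives

$$L(u)\ge e^{-\lambda B}\int(u|G)^2\,\max(0,1-D/B)\;\mathbb E\Big[\frac1{1+\lambda B\,e^{(\|G\|+Z)^2/2}}\Big]\,d\mu. \tag{C3}$$

Suppose $\|G\|\le\rho_*-\omega$. Outside an event of probability at most $e^{-\rho_*/2}$, we have $|Z|\le\sqrt{\rho_*}$. In that case

$$\lambda B\,e^{(\|G\|+Z)^2/2}\le(k+1)\,e^{-\rho_*^{3/2}+\rho_*/2}.$$

The expectation in (C3) is therefore $1-O(e^{-\rho_*/2})$. Using $(u|G)^2\le\rho_*^2\|u_I\|^2$ and (C1) on the error terms, we obtain

$$L(u)\ge\mathcal C(u;\rho_*-\omega)-O(\rho_*\epsilon)\|u\|^2. \tag{C4}$$

With Eq. (5), this proves the lower bound in (b).

For (a), take $u=u^i$ and $G=(\rho_*-\omega)u_I/\|u_I\|$, with $G=0$ if $u_I=0$. Then $\mathcal C(u;\rho_*-\omega)=(\rho_*-\omega)^2\epsilon\|u\|^2$, which gives the lower bound in Eq. (8).

### 2. A bound for vetoed filters

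Suppose $A_b=-A_b$ and $|(u_b|y)|\le\kappa a_b$ on $A_b$. We claim that the vetoed filter $F$ satisfies

$$\begin{aligned}\mathrm{Var}[(u|n)-F]\le{}&\sum_b\mathbb E\big[(u_b|n)^2;\,n_b\notin A_b\big]\\&+\int\nu\sum_b(u_b|G)^2\Pr(n_b+G_b\in A_b)\,d\mu\\&+\big[\bar\epsilon+5(1+\kappa)^2\bar\epsilon^2\big]\|u\|^2 .\end{aligned}\tag{C5}$$

Let $r_b(g)$ be the contribution of block $b$ to $(u|n)-F$. It equals $(u_b|n)$ if the block is vetoed and $-(u_b|g)$ otherwise. Denote its mean and variance over $n$ by $m_b(g)$ and $v_b(g)$. Then

$$m_b(0)=0,\qquad|m_b|\le\kappa a_b,\qquad v_b\le(1+\kappa)^2a_b^2 .$$

The total variance is $\sum_b\mathbb Ev_b(g)+\mathrm{Var}\sum_bm_b(g)$. Separating the cases of zero, one and several glitches meeting $b$ gives

$$\mathbb Ev_b(g)\le v_b(0)+\int_{I\text{ meets }b}v_b(G)\,d\mu+\tfrac12\bar\epsilon^2(1+\kappa)^2a_b^2 .$$

Adding $G$ changes $m_b$ by exactly $m_b(G)$ unless another glitch meets $b$. That event has probability at most $\bar\epsilon$, and the change is always at most $2\kappa a_b$. The Poincaré inequality, Cauchy–Schwarz over the $\nu$ affected blocks, and (C2) give

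$$\mathrm{Var}\sum_bm_b(g)\le\int\nu\sum_bm_b(G)^2\,d\mu+4\kappa^2\bar\epsilon^2\|u\|^2 .$$

Finally,

$$v_b(G)+\nu\,m_b(G)^2\le\nu\,\mathbb Er_b(G)^2\le\nu\big[a_b^2+(u_b|G)^2\Pr(n_b+G_b\in A_b)\big].$$

Summing these bounds and using (C2) proves (C5).

For both vetoes $\kappa=O(k^{3/2})$, so the last line of (C5) is $O(k\epsilon)\|u\|^2$. The term for block $b$ in the first line is at most

$$a_b^2\big\{2k^2\Pr(n_b\notin A_b)+\mathbb E[Z^2;Z^2>2k^2]\big\}.$$

The first line is therefore $o(\epsilon)\|u\|^2$ whenever $\Pr(n_b\notin A_b)=o(\epsilon/k^2)$.

### 3. The scan veto

Here we may take $\kappa=k+1$. The partial sums of $(u_b|n)/a_b$ have the law of a Brownian motion on $[0,1]$, sampled at the cumulative energy fractions of $u_b$.

Take a grid of mesh $\delta=1/\lceil36k^4\rceil$. Consider the event on which both of the following hold:

- every grid increment of length $t$ has modulus at most $(k-\tfrac12)\sqrt t$;
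- within each cell, the path stays within $k\sqrt\delta$ of its starting value.

By a union bound and the reflection principle, this event fails with probability $O(k^8e^{-(k-1/2)^2/2})=o(\epsilon/k^2)$. On it, every increment of length $t$ has modulus at most

$$(k-\tfrac12)\sqrt t+3k\sqrt\delta\le(k-\tfrac12)\sqrt t+\frac1{2k}\le k\sqrt{t+k^{-2}} .$$

The block is then accepted, so false vetoes contribute $o(\epsilon)\|u\|^2$.

Now put $\varsigma^2=\|u_{I\cap b}\|^2+a_b^2/k^2$. Acceptance of $n_b+G_b$ forces $|(u_b|G)|\le k\varsigma+|(u_{I\cap b}|n)|$. Squaring and taking expectations gives

$$(u_b|G)^2\Pr(n_b+G_b\in A_b)\le(k+1)^2\varsigma^2 .$$

By (C1) and (C2), the offset average of the second line of (C5) is at most

$$(k+1)^2\big[\epsilon+\lambda\,\mathbb ED^2/B+\bar\epsilon/k^2\big]\|u\|^2 .$$

Hence $L(u)\le[\rho_*^2\epsilon+O(\rho_*\epsilon)]\|u\|^2$ for all $u$. Equation (5) completes the proof of (a).

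### 4. The energy veto

A block is covered by at most $k+1$ intervals of at most $D_0$ samples, so we may take $\kappa=k\sqrt{k+1}$. The false-veto probability is at most

$$B\Pr(\chi^2_{n_cD_0}>k^2)=O\big(k^{n_cD_0+1}e^{-k^2/2}\big)=o(\epsilon/k^2).$$

Projecting onto $G_b$ shows that acceptance forces $\|G_b\|+Z\le k$ for a standard normal $Z$. The acceptance probability is thus at most $Q(\|G_b\|-k)$. Its product with $\|G_b\|^2$ is at most $\mathbb E(k+|Z|)^2\le(k+1)^2$.

The second line of (C5) has three contributions.

- Glitches crossing a boundary have $\nu=2$ and give at most $2(k+1)^2\|u_I\|^2$ each. They cross for at most a fraction $1/k$ of offsets, so their total is $O(k\epsilon)\|u\|^2$.
- Interior glitches with $\|G\|\le\rho_*+\omega$ give at most $\mathcal C(u;\rho_*+\omega)$.
- Louder interior glitches give at most $\epsilon\|u\|^2\sup_{y\ge\omega-1}(k+y)^2Q(y)=o(\epsilon)\|u\|^2$.

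Thus

$$L(u)\le\mathcal C(u;\rho_*+\omega)+O(\rho_*\epsilon)\|u\|^2 .$$

Applying Eq. (5) with $\ell=O(\rho_*^2\epsilon)$, and using Eq. (2), proves the upper bound in (b). For both vetoes, Eq. (4) shows that the filter itself retains the stated information. ∎
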